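\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\renewcommand{\refname}{Bibliography}
\begin{document}

\title{{\large\bf PROBABILITY REPRESENTATION OF PURE STATES:\\ THIN SETS OF ANGLES WHICH DETERMINE THE STATE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every pure state of one mode is shown to be determined by its quadrature distributions
on one explicit convergent sequence of angles, and also on any set of angles of
positive measure and on the middle-third Cantor set. Infinite and uncountable sets of
angles which do not determine the state are constructed.
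\end{abstract}

\section{Comments}

In the probability representation \cite{MMT} a state of one mode is given by its
tomogram $w(X,\theta)$, the probability density of the quadrature
$Q\cos\theta+P\sin\theta$. That these densities fix the Wigner function was found in
[J.~Bertrand and P.~Bertrand, ``A Tomographic Approach To Wigner's Function'',
\textsl{Found. Phys.}, \textbf{17} 397--405 (1987)] and [K.~Vogel and H.~Risken,
``Determination Of Quasiprobability Distributions In Terms Of Probability Distributions
For The Rotated Quadrature Phase'', \textsl{Phys. Rev.}~A, \textbf{40} 2847--2849
(1989)]. The main assertion of the note \cite{MPZ} is that the tomogram can therefore
replace the wave function. That assertion uses all angles. Here we ask how few of them
are needed.

Call a set $\Theta\subset\R/\pi\mathbb Z$ \emph{determining} if any two unit vectors of
$L^2(\R)$ whose tomograms coincide for $\theta\in\Theta$ differ by a constant phase.
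No regularity or energy bound is imposed. If mixed states are admitted, exactly the
dense sets work \cite{KS}. For pure states the question was studied by Jaming \cite{J}.
All triples fail \cite{CHST}, as do finite sets with rational cotangents \cite{AJ},
and Fang and Hou \cite{FH} have recently proved that every finite set fails. (Two
observables suffice if they need not be quadratures \cite{LOPT}.) In the other
direction, Pineau, Ramos, and Taylor \cite{PRT} proved that a one-dimensional
Schr\"odinger evolution is determined by its density on a time interval. Hence a set
which is dense in some arc is determining. We know of no earlier result on infinite
nowhere dense sets, which are the subject of this paper.

\begin{theorem}\label{t1}
For an arc $I$ put $\delta(I)=\sup_{\theta\in I}\dist(\theta,\Theta)$. The set $\Theta$
is determining if
\[
\sup_I\,|I|\log\frac1{\delta(I)}=\infty .
\]
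In particular, the sequence $\theta_n=(\log n)^{-\beta}$, $n\ge3$, is determining for
each $0<\beta<1$.
\end{theorem}

For this sequence take $I=[0,\theta_n]$, where $\delta(I)\le1/n$ for large $n$. In view
of \cite{FH}, the number of accumulation points of a determining set cannot be reduced
below one.

\begin{theorem}\label{t2}
There is an absolute constant $d_0<1$ such that $\Theta$ is determining in each of
the following cases:
\begin{itemize}
\item[(a)] the closure $\overline\Theta$ has Hausdorff dimension greater than $d_0$;
\item[(b)] $\overline\Theta$ carries a probability measure $\mu$ such that, for some
$d_*>1/2$ and $\mu$-almost all $\theta$,
$\lim_{r\to0}\log\mu([\theta-r,\theta+r])/\log r=d_*$.
\end{itemize}
In particular, all sets of positive Lebesgue measure and the middle-third Cantor set
$(d_*=\log2/\log3)$ are determining.
\end{theorem}

\begin{theorem}\label{t3}
Every infinite set of angles has an infinite subset which is not determining. Every
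nonempty perfect set has a nonempty perfect subset which is not determining.
\end{theorem}

The position density of a free particle at time $t$ is a rescaled tomogram with
$\tan\theta=t$. So the theorems also apply to sets of observation times. For example,
the discrete times $t_n=\sqrt{\log n}$ determine every initial state.

The present text does not give a necessary and sufficient condition. The thresholds in
Theorems \ref{t1} and \ref{t2} are not claimed to be sharp, and the sequence
$\theta_n=1/n$ remains undecided.

Several ingredients are borrowed. The passage from densities to currents and then to
the Wronskian is that of \cite{PRT}. The logarithmic integral is used as in Carleson's
work on zero sets \cite{C}. Section 4 uses a kernel argument with fractal measures
as in \cite{BBCR}, a commutator estimate as in \cite{CET}, and Bony's splitting of a
product \cite{B}. Theorem \ref{t3} is a short consequence of an estimate of \cite{FH}.
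The main new step is to show that equality of tomograms on a thin set itself forces
regularity. The remaining obstruction, a current which is constant in space, is then
removed by an ordinary differential equation.

\section{Notation and Identities}

In Sections 2--4 we suppose that $\psi$ and $\varphi$ are linearly independent unit
vectors with equal tomograms on $\Theta$, and derive a contradiction. Tomograms are
$L^1$-continuous in $\theta$, so we may take $\Theta$ closed. A fractional Fourier
transform of both states shifts $\Theta$, so we may place the part of interest in
$|\theta|\le\pi/4$, where $t=\tan\theta$ is bi-Lipschitz. Let $\Sigma$ be the set of
times $\tan\theta$, $\theta\in\Theta$. For $\im z\le0$ put
\[
U(\cdot,z)=e^{-izP^2/2}\psi,\qquad V(\cdot,z)=e^{-izP^2/2}\varphi,\qquad P=-i\partial_x .
\]
Then $|U(\cdot,t)|=|V(\cdot,t)|$ for $t\in\Sigma$. For $\im z<0$ the functions $U,V$ are
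holomorphic in $z$, entire in $x$, and linearly independent.

Primes on functions of $x$ denote $x$-derivatives. For a smooth pair of solutions set
\[
D_{jk}=U^{(j)}\overline{U^{(k)}}-V^{(j)}\overline{V^{(k)}},\quad E=D_{00},\quad
W=UV'-VU',\quad Z=U'V''-V'U''.
\]
We have $D_{jk}'=D_{j+1,k}+D_{j,k+1}$. The equation $\partial_tU=\frac i2U''$ gives
\begin{equation}\label{cont}
\partial_tD_{jk}=\tfrac i2(D_{j+1,k}-D_{j,k+1})',\qquad
\partial_tE=-(\im D_{10})'=-\im D_{20}.
\end{equation}
Hence $D_{j+1,0}'=(-i\partial_t+\frac12\partial_x^2)D_{j0}$, and
\begin{equation}\label{jets}
\partial_x^jD_{j0}=\bigl(-i\partial_t+\tfrac12\partial_x^2\bigr)^jE .
\end{equation}
Direct expansion gives
\begin{gather}
WY''-W'Y'+ZY=0\quad\text{for }Y=U,V,\label{ode}\\
WD_{2k}-W'D_{1k}+ZD_{0k}=0,\qquad |W|^2=|D_{10}|^2-ED_{11}.\label{alg}
\end{gather}

\begin{lemma}\label{weber}
Let two functions of $L^2(\R)$ solve $Y''=q_1Y'+q_2Y$, where $q_j$ is a complex
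polynomial of degree at most $j$. Then their Wronskian satisfies
$\int|W|(1+|x|)^{-1}dx<\infty$.
\end{lemma}

\begin{proof}
Put $R=1+|x|$. The function $y(u)=Y(x+u/R)$ solves on $[0,1]$ an equation whose
coefficients are bounded independently of $x$. Thus $\|y\|_{C^2}\lesssim\|y\|_{C^1}$,
and interpolation gives $\|y\|_{C^1}\lesssim\|y\|_{L^2}$. For the two solutions
$Y_1,Y_2$ this yields
\[
|W(x)|/R\lesssim R\int_x^{x+1/R}\bigl(|Y_1|^2+|Y_2|^2\bigr).
\]
Integrate in $x$.
\end{proof}

\section{Sequences of Angles}

We prove Theorem \ref{t1}. Passing to subarcs and to a subsequence, we obtain a
sequence of time intervals $I=I_3\subset[-1,1]$, where $I_j=[t_0-jL,t_0+jL]$, and of
numbers $\delta>0$. Every point of $I$ is within $\delta$ of $\Sigma$, and
\begin{equation}\label{hyp}
L\log(1/\delta)\to\infty .
\end{equation}
So $\delta\to0$, and eventually $1/L\le\log(1/\delta)$. Constants may depend on
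$\psi,\varphi$ and on fixed test functions, but not on the interval.

We use the local smoothing estimates \cite{CS,KPV}
\begin{gather}
\int_a^{a+1}\|\chi e^{-itP^2/2}f\|_{H^{1/2}}^2\,dt\le C_\chi\|f\|_2^2
\qquad(\chi\in C_c^\infty),\label{s1}\\
\sup_x\int_\R|e^{-itP^2/2}f(x)|^2dt\le C\int|\hat f(\eta)|^2\frac{d\eta}{|\eta|}.\label{s2}
\end{gather}
The constant in \eqref{s1} is independent of $a$ and of translations of $\chi$.

\step{Step 1. The data nearly fill the interval.}
For smooth $\Phi(x,\tau)$ on $\R\times[-2,2]$ put
\[
\|\Phi\|=\sup\,(1+x^2)\bigl(|\Phi|+|\partial_\tau\Phi|+|\Phi'|+|\Phi''|\bigr),\qquad
e(\tau)=\int\Phi E\,dx .
\]
By \eqref{cont}, $\dot e=\int(E\,\partial_\tau\Phi+\Phi'\im D_{10})\,dx$. Split $\Phi'$
by a partition of unity on the unit scale, and use the duality of $H^{1/2}$ with
$H^{-1/2}$ and \eqref{s1}. This gives $\int_{-2}^2|\dot e|\lesssim\|\Phi\|$, first for
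Schwartz data and then by density. Since $e=0$ on $\Sigma$, we have
$|e(\tau)|\le\int_{\tau-\delta}^{\tau+\delta}|\dot e|$ for $\tau\in I$. Therefore
\begin{equation}\label{fill}
\int_I\Bigl|\int\Phi(x,\tau)E(x,\tau)\,dx\Bigr|\,d\tau\lesssim\delta\|\Phi\| .
\end{equation}

\step{Step 2. Gain of regularity.}
We show that there is $0<b\le1$ such that, with $h=\delta^b$ and $z=t-ih$,
\begin{equation}\label{reg}
|\partial_x^kU(x,z)|+|\partial_x^kV(x,z)|\lesssim L^{-11}
\qquad(k\le10,\ |x|\le2,\ t\in I_2).
\end{equation}
Let $T=|\psi\rangle\langle\psi|-|\varphi\rangle\langle\varphi|$. Coherent states span
a dense subspace and $T$ has rank two. So $\psi$ and $\varphi$ are linear combinations
of $Tg_1,Tg_2$ for two fixed coherent states, and it suffices to estimate the evolution
of $Tg$ with $g$ coherent.

The function $A(s,\eta)=\operatorname{Tr}(Te^{i(\eta Q+sP)})$ satisfies
\[
|A|\le2,\qquad A(\tau\eta,\eta)=\int e^{i\eta y}E(y,\tau)\,dy .
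\]
Weyl's inversion formula gives
\begin{gather*}
\partial_x^k\bigl(e^{-izP^2/2}Tg\bigr)(x)=\frac1{2\pi}\iint A\,\Psi\,ds\,d\eta,\\
\Psi(s,\eta)=\partial_x^k\bigl(e^{-izP^2/2}e^{-i(\eta Q+sP)}g\bigr)(x).
\end{gather*}
For a coherent state $f$ of position $q$ and momentum $p$, a Gaussian integral gives
\[
|e^{-izP^2/2}f(x)|\lesssim\exp\bigl(-c(x-q-tp)^2-chp^2\bigr)\qquad(|t|\le1,\ 0<h\le1).
\]
In our case $q=s+O(1)$ and $p=-\eta+O(1)$. Differentiation only adds polynomial
factors. Hence each derivative of $\Psi$ of order $j\ge0$ is bounded by
\begin{equation}\label{gauss}
C(1+|s|+|\eta|)^{k+j}\exp\bigl(-c(s-t\eta)^2-ch\eta^2\bigr).
\end{equation}

Take a smooth $0\le\zeta\le1$ with $\zeta(\eta)=0$ for $|\eta|\le1$ and $\zeta(\eta)=1$
for $|\eta|\ge2$. Split the integral by the weight $\zeta(\eta)\mathbf 1_{\{s/\eta\in I\}}$.
On the support of the complementary weight, either $|\eta|\le2$ or
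$|s-t\eta|\ge L|\eta|$. By \eqref{gauss} that part is $O(L^{-k-1})$. In the other part
substitute $s=\tau\eta$. It becomes $(2\pi)^{-1}\int_I\int\Phi E\,dy\,d\tau$, where
\[
\Phi(y,\tau)=\int|\eta|\zeta(\eta)\Psi(\tau\eta,\eta)e^{i\eta y}d\eta .
\]
By \eqref{gauss}, $\|\Phi\|\lesssim h^{-C}$ with an absolute exponent $C\ge1$. By
\eqref{fill} this part is $O(\delta h^{-C})$. The choice $b=1/C$ proves \eqref{reg}.

\step{Step 3. Approximate identities.}
Let $E^h(x,t)=E(x,t-ih)$. By \eqref{reg} and the Schr\"odinger equation, its $C^5$ norm
on $[-2,2]\times I_2$ is $O(L^{-22})$. Since
$(1-e^{-h\eta^2/2})^2/|\eta|\lesssim h^{1/2}$, estimate \eqref{s2} shows that the $L^1$
norm of $E^h-E$ on this box is $O(h^{1/4})$.

Test $E^h$ against a mollifier of radius $r<L$ in both variables. Then \eqref{fill}
gives
\[
|E^h|\lesssim(\delta+h^{1/4})r^{-4}+rL^{-22}\qquad\text{on }[-1,1]\times I_1 .
\]
Take $r=h^{1/20}$, interpolate with the $C^5$ bound, and recall that
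$1/L\le\log(1/\delta)$. It follows that all derivatives of $E^h$ of order at most four
are bounded on $[-1,1]\times I_1$ by a fixed positive power of $\delta$.

Fix $z=t-ih$ with $t\in I_1$. By \eqref{jets}, up to such errors $D_{10}$ is a constant
$c_0$ and $D_{20}$ is an affine function $l(x)$; both depend on $z$. Now \eqref{alg}
with $k=0$ gives
\begin{equation}\label{approx}
|W|^2=|c_0|^2+O(\sigma),\qquad c_0W'-lW=O(\sigma)\qquad(|x|\le1).
\end{equation}
Here $\sigma=\delta^{b'}$ with a fixed $b'>0$, chosen small enough to absorb the powers
of $1/L$.

\step{Step 4. The Wronskian is Gaussian.}
For $\chi\in C_c^\infty(-1,1)$ put $W_\chi(z)=\int\chi W(x,z)\,dx$. By \eqref{s1},
$\int_a^{a+1}|W_\chi(t-ih)|\,dt$ is bounded uniformly in $a$ and $h>0$.

Let $G$ be a polynomial in finitely many $W_\chi$. \emph{If
$|G(t-ih)|\lesssim\delta^{c}$ on the intervals $I_1$ for some $c>0$, then $G\equiv0$.}
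Indeed, $G(\cdot-ih)$ is bounded and holomorphic in the lower half-plane. For a fixed
point $z_0$ there, with Poisson kernel $\mathcal P$,
\[
\log|G(z_0-ih)|\le\int\log|G(t-ih)|\,\mathcal P(t)\,dt\le C-c'L\log(1/\delta).
\]
The right side tends to $-\infty$ by \eqref{hyp}, and $h\to0$, so $G(z_0)=0$.

Apply this to the $3\times3$ determinant $G$ with rows
\[
\Bigl(\int\chi_jW',\ \int\chi_jxW,\ \int\chi_jW\Bigr),\qquad j=1,2,3 .
\]
If $|c_0|\ge\sigma^{1/2}$, then \eqref{approx} shows that the first column is a
combination of the other two up to $O(\sigma^{1/2})$. If $|c_0|<\sigma^{1/2}$, the last
column is $O(\sigma^{1/2})$. All entries are $O(L^{-22})$. Hence $G\equiv0$ for every
choice of the $\chi_j$.

So $W',xW,W$ are linearly dependent for each $z$ with $\im z<0$. Since $W(\cdot,z)$ is
a nonzero entire function,
\[
W(x,z)=\exp\bigl(a_2(z)x^2+a_1(z)x+a_0(z)\bigr),
\]
with $a_2$ holomorphic in the lower half-plane.

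\step{Step 5. Contradiction.}
The Schr\"odinger equation gives $Z=\frac12W''+i\partial_zW$. Thus $Z/W$ is a
polynomial in $x$ of degree at most two. Fix $z_1$ with $\im z_1<0$. By \eqref{ode},
$U(\cdot,z_1)$ and $V(\cdot,z_1)$ are annihilated by an operator
\[
P^2+\kappa_1QP+\kappa_2Q^2+(\text{terms of degree at most one in }Q,P).
\]
On the Fourier side one has $Qe^{-iuP^2/2}=e^{-iuP^2/2}(Q+uP)$. Therefore, for every
$z$ with $\im z\le0$, the functions $U(\cdot,z)$ and $V(\cdot,z)$ are annihilated by
the operator obtained on replacing $Q$ by $Q+uP$, where $u=z_1-z$.

Its coefficient of $P^2$ is $\ell(z)=1+\kappa_1u+\kappa_2u^2$, and its coefficient of
$QP$ is $-d\ell/dz$. Where $\ell(z)\ne0$, including real $z$, Abel's formula shows that
the Wronskian is Gaussian with $2a_2=i\ell^{-1}d\ell/dz$. So $\ell$ has no roots in the
open lower half-plane. Summing over its roots $\xi_j$, we get
\[
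2\re a_2(z)=-\sum_j\frac{\im\xi_j-\im z}{|z-\xi_j|^2}.
\]

Suppose that no root lies in the open upper half-plane. At a real $t$ with
$\ell(t)\ne0$ we then have $|W(x,t)|=Ce^{\gamma x}$ with $C>0$ and $\gamma$ real. This
contradicts Lemma \ref{weber}.

Otherwise $\re a_2(t-ih)\le-c<0$ for $|t|\le1$ and $0<h\le1$. Hence
$|W(1,z)W(-1,z)|\le e^{-2c}|W(0,z)|^2$ at these points. Together with \eqref{approx}
this forces $W=O(\sigma^{1/2})$ for $|x|\le1$, $t\in I_1$. By Step 4 every $W_\chi$
vanishes identically, which is impossible. Theorem \ref{t1} is proved.

\section{Fractal Sets of Angles}

We prove Theorem \ref{t2}. We work with a nonzero finite measure $\mu$ on
$\Sigma\cap[-1,1]$ and exponents $1/2<d<d'$ such that
\begin{equation}\label{frost}
\mu([t-r,t+r])\le Cr^d\ \text{ for all }t,r,\qquad
\mu([t-r,t+r])\ge r^{d'}\ \text{ for a.e. }t\text{ and small }r .
\end{equation}
Here and below ``a.e.\ $t$'' refers to $\mu$. Fix an irrational $\alpha$ with
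$0<\alpha<(2d-1)/4$ and $\alpha<1/4$. Lemma \ref{taylor} below provides a number
$\kappa>0$ depending only on $\alpha$, and we require $d(1+\kappa)>d'$.

This can be arranged in both cases of the theorem; for the measure theory see \cite{M}.
In case (b), fix $\alpha<(2d_*-1)/4$, take $d<d_*<d'$ close to $d_*$, and restrict the
measure to a set on which the upper bound is uniform. The lower bound survives by the
density theorem. In case (a), fix $\alpha<1/8$ and choose $d_0\in(3/4,1)$ with
$d_0(1+\kappa)>1$. Frostman's lemma gives the upper bound with $d>d_0$, and the lower
bound holds for every $d'>1$.

Call $t_0\in K$ a \emph{thick point} of $K$ if, for each $N$ and all sufficiently
small $r$, the set $K\cap[t_0-r,t_0+r]$ contains $N$ points at mutual distances at
least $r^{1+\kappa}$. Almost every point of a closed set $K$ is thick. Indeed, at
almost every point this intersection has measure at least $r^{d'}/2$, whereas $N$
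intervals of length $2r^{1+\kappa}$ have measure $O(r^{d(1+\kappa)})$.

Put $\varepsilon=\alpha/2$. The parameter $\lambda$ is large and dyadic.

\begin{lemma}\label{taylor}
There is $0<\kappa\le\varepsilon/8$, depending only on $\alpha$, with the following
property. Let $t_0$ be a thick point of $K$, let $B=\lambda$ or $B=\lambda^2$, and let
$0<\gamma\le5$. Suppose that smooth functions $e=e_\lambda$ satisfy
$|\partial_t^ke|\le C_k\lambda B^k$ on $\R$ for all $k$, and
$|e|\lesssim\lambda^{-\gamma}$ on $K$. Then
\[
|\partial_t^ke(t_0)|\lesssim B^k\lambda^{-\gamma+\varepsilon}\qquad(k\le3).
\]
\end{lemma}

\begin{proof}
Take $N=\lceil36/\varepsilon\rceil$, $\kappa=\varepsilon/(6N)$ and
$r=B^{-1}\lambda^{-\varepsilon/6}$. Within distance $r$ of $t_0$, the function $e$
differs from its Taylor polynomial of degree $N-1$ by $O(\lambda^{-5})$. That
polynomial is thus $O(\lambda^{-\gamma})$ at $N$ points which are
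$r^{1+\kappa}$-separated. Lagrange's formula gives
$|\partial_t^ke(t_0)|\lesssim r^{-k-\kappa N}\lambda^{-\gamma}$. Finally,
$r^{-k}\le B^k\lambda^{\varepsilon/2}$ and
$r^{-\kappa N}\le\lambda^{3\kappa N}=\lambda^{\varepsilon/2}$.
\end{proof}

Fix a smooth real even symbol which equals $1$ on $[-1,1]$ and $0$ outside $[-2,2]$.
Let $\Pi_\lambda$ be the Fourier multiplier given by this symbol at $\eta/\lambda$, let
$k_\lambda$ be its kernel, and put $\Delta_\lambda=\Pi_{2\lambda}-\Pi_\lambda$. For
noninteger $a>0$, local $C^a$ regularity of $f$ is equivalent to the local bound
$\Delta_\lambda f=O(\lambda^{-a})$.

A superscript $\lambda$ marks quantities formed from the solutions
$\Pi_\lambda U,\Pi_\lambda V$. Lemma \ref{taylor} applies to two kinds of functions:
\begin{itemize}
\item $e(t)=E^\lambda(x,t)$ with $B=\lambda^2$, uniformly in $x$, by Bernstein's
inequality;
\item $e(t)=\int\chi E^\lambda dx$ with $B=\lambda$, for fixed $\chi\in C_c^\infty$.
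Indeed, by \eqref{cont}, $\partial_t^kE^\lambda$ is the $k$-th $x$-derivative of a
combination of the $D^\lambda_{j,k-j}$, which have $L^1$ norm $O(\lambda^k)$.
\end{itemize}

\step{Step 1. Continuity at almost all times.}
We claim that for each $R$
\begin{equation}\label{max}
\int\sup_{|x|\le R}|\Delta_\lambda U(x,t)|^2\,d\mu(t)\lesssim\lambda^{1/2-d}.
\end{equation}
Replace the supremum by a measurable choice $x(t)$ and compose the resulting operator
with its adjoint. The kernel is the convolution kernel of
$\Delta_\lambda^2e^{-i(t-t')P^2/2}$ evaluated at $x(t)-x(t')$. It is always
$O(|t-t'|^{-1/2})$, by the dispersive estimate. For $|t-t'|\ge8R/\lambda$ it is
$O(\lambda^{-1})$, because the phase has no stationary point. By \eqref{frost}, its
absolute value has $\mu(dt')$-integral $O(\lambda^{1/2-d})$. Schur's test gives
\eqref{max}.

Multiply \eqref{max} by $\lambda^{2\alpha}$ and sum over $\lambda$. We find that
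$U(\cdot,t)$, and likewise $V(\cdot,t)$, belongs to $C^\alpha_{\rm loc}$ for a.e.\ $t$.
On the nonempty open set $\Omega_t=\{x:U(x,t)\ne0\}$ write
\[
V=mU,\qquad m=e^{i\omega},\qquad\rho=|U|^2=|V|^2 ,
\]
with $\omega$ real and continuous.

Steps 2--4 improve properties known for a.e.\ $t$, always by the following scheme.
For an interval $J$ with rational ends and an integer $M$, let $K$ consist of the times
in $\Sigma\cap[-1,1]$ at which the H\"older norms under discussion are at most $M$ on
$J$, and the quantities assumed nonzero have modulus at least $1/M$ there. There are
countably many such sets, and they are closed by the Arzel\`a--Ascoli theorem. So it
is enough to prove the improvement inside $J$ at a thick point $t_0$ of $K$.

All estimates are for $x$ in a compact subinterval of $J$. Values outside $J$ contribute
$O(\lambda^{-n})$ for every $n$ to the convolutions used, so functions on $J$ may be
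cut off near its ends.

\step{Step 2. The difference of the currents is locally constant.}
Suppose $\omega$ is H\"older of order $\beta$, with $\alpha\le\beta\le1$. This is known
for $\beta=\alpha$. For $t\in K$ and $y,y'\in J$,
\begin{align*}
U(y)\overline{U(y')}-V(y)\overline{V(y')}
&=U(y)\overline{U(y')}\bigl(1-e^{i(\omega(y)-\omega(y'))}\bigr)\\
&=-i\rho(x)\bigl(\omega(y)-\omega(y')\bigr)
+O\bigl((|y-x|+|y'-x|)^{\alpha+\beta}\bigr).
\end{align*}
Integrate against $k_\lambda^{(j)}(x-y)k_\lambda(x-y')$. For $j=0$ the main term
cancels, and we obtain
\begin{equation}\label{comm}
E^\lambda=O(\lambda^{-\alpha-\beta}),\qquad
D^\lambda_{j0}=-i\rho\,(\Pi_\lambda\omega)^{(j)}+O(\lambda^{j-\alpha-\beta})\quad(j=1,2).
\end{equation}
By Lemma \ref{taylor} with $B=\lambda^2$ and by \eqref{cont},
$\im D_{20}^\lambda=O(\lambda^{2-\alpha-\beta+\varepsilon})$ at $t_0$. Hence
\[
(\Pi_\lambda\omega)''=O(\lambda^{2-\beta-\alpha/2}),\qquad
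\Delta_\lambda\omega=O(\lambda^{-\beta-\alpha/2}).
\]
So $\beta$ improves to $\beta+\alpha/2$. After finitely many repetitions,
$\omega\in C^1(\Omega_t)$ for a.e.\ $t$.

Now use \eqref{comm} with $\beta=1$, and Lemma \ref{taylor} with $B=\lambda$. For
$\chi\in C_c^\infty(J)$ we get at $t_0$
\[
\int\chi'\im D_{10}^\lambda\,dx=\partial_t\int\chi E^\lambda dx=O(\lambda^{-\alpha/2}).
\]
Also $D_{10}^\lambda\to-i\rho\omega'$ by \eqref{comm}. Therefore, for a.e.\ $t$,
\begin{equation}\label{flux}
\rho\,\omega'\ \text{ is constant on each component of }\Omega_t .
\end{equation}
Let $\Omega_t^*$ be the union of the components on which this constant is not zero.

\step{Step 3. The solutions are smooth on $\Omega_t^*$.}
Suppose $U\in C^a_{\rm loc}(\Omega^*_t)$ for a.e.\ $t$, with $a\ge\alpha$ noninteger.
By \eqref{flux}, $m\in C^{a+1}_{\rm loc}(\Omega_t^*)$ and $m'\ne0$ there. Include these
norms, and the lower bounds for $|U|$ and $|m'|$, in the definition of $K$.

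Put $\Lambda=\lambda^\varepsilon$, $s=\Lambda/\lambda$ and $r=\Lambda/\lambda^2$. Note
that $s^{1+\alpha}\le\lambda^{-1}$. By thickness there is $t_1\in K$ such that
$\tau=t_0-t_1$ satisfies $r^{1+\kappa}/2\le|\tau|\le r$.

We first compare $m$ at the two times. Let $\nu=|\tau|^{-1/2}$. The kernel of
$\Pi_\nu e^{-i\tau P^2/2}$ is even and decays rapidly on the scale $1/\nu$. At time
$t_1$,
\[
\bigl(m(x-y)-m(x)\bigr)U(x-y)=-y\,m'(x)U(x)+O(|y|^{1+\alpha}).
\]
Convolving, we get
$\Pi_\nu V(x,t_0)=m(x,t_1)\Pi_\nu U(x,t_0)+O(\nu^{-1-\alpha})$. The same argument with
$\Pi_\nu$ alone gives this relation with $m(x,t_0)$ in place of $m(x,t_1)$. Since
$|\Pi_\nu U(x,t_0)|\ge1/(2M)$ for large $\lambda$,
\begin{equation}\label{mt}
|m(x,t_1)-m(x,t_0)|\lesssim|\tau|^{(1+\alpha)/2}\le\lambda^{-1}.
\end{equation}

Next let $S=\Delta_\lambda e^{-i\tau P^2/2}$, with symbol $q$ and kernel $k$. The
symbol is supported in $\lambda\le|\eta|\le4\lambda$, and $|q^{(j)}|\lesssim s^j$.
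Plancherel's theorem and the Cauchy--Schwarz inequality give
\[
\int|y|^j|k(y)|\,dy\lesssim s^j\Lambda^{1/2}\qquad(j\ge0).
\]
At time $t_1$ put $m_0=\Pi_{\lambda/100}m$ and $U_1=U-\Pi_{\lambda/100}U$. Then
$m-m_0=O(\lambda^{-1-a})$ and $U_1=O(\lambda^{-a})$. Moreover $SU_1=SU$, and
$S(m_0U)=S(m_0U_1)$ by the location of the spectra. The function $m_0$ is bounded in
$C^{1+\alpha}$. Expanding it to first order in the convolution, we obtain
\[
S(mU)=m_0SU-im_0'\,q'(P)U_1+O(\Lambda^{1/2}\lambda^{-1-a}).
\]
Here $q'(\eta)$ is $-i\tau\eta\,q(\eta)$ plus a term in which the cutoff is
differentiated. That term contributes $O(\Lambda^{1/2}\lambda^{-1-a})$. Since $S$
carries $U(t_1),V(t_1)$ to $\Delta_\lambda U(t_0),\Delta_\lambda V(t_0)$,
\[
\Delta_\lambda V(t_0)=m(t_1)\Delta_\lambda U(t_0)-\tau\,m_0'\,P\Delta_\lambda U(t_0)
+O(\Lambda^{1/2}\lambda^{-1-a}).
\]
The same computation with $t_1=t_0$ gives
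$\Delta_\lambda V(t_0)=m(t_0)\Delta_\lambda U(t_0)+O(\Lambda^{1/2}\lambda^{-1-a})$.

Subtract these relations. Use \eqref{mt}, the bound
$\Delta_\lambda U(t_0)=O(\lambda^{-a})$, and $|m_0'|\ge1/(2M)$. The result is
\[
|P\Delta_\lambda U(t_0)|\lesssim|\tau|^{-1}\Lambda^{1/2}\lambda^{-1-a}
\lesssim\lambda^{1-a-\varepsilon/2+2\kappa}\le\lambda^{1-a-\alpha/8}.
\]
So $a$ improves to $a+\alpha/8$. Starting from $a=\alpha$, we conclude that $U$ and $V$
are smooth on $\Omega_t^*$ for a.e.\ $t$.

\step{Step 4. The set $\Omega_t^*$ is empty.}
Define $K$ by the $C^a$ norms of $U$ and $V$, with $4<a<5$. Then
$E^\lambda=O(\lambda^{-a})$ for $t\in K$. By Lemma \ref{taylor} with $B=\lambda$,
\[
\partial_t^k\int\chi E^\lambda dx\to0\quad\text{at }t_0
\qquad(k\le3,\ \chi\in C_c^\infty(J)).
\]
By \eqref{jets}, $\partial_x^jD_{j0}=0$ for $j\le3$. Thus for a.e.\ $t$, on every
component of $\Omega_t^*$, we have $E=0$ and $D_{j0}$ is a polynomial of degree less
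than $j$ for $j=1,2,3$.

In particular $D_{10}=-i\rho\omega'$ is a nonzero constant, and $|W|=|D_{10}|$ by
\eqref{alg}. Further, $D_{11}=-D_{20}$ and $D_{21}=D_{20}'-D_{30}$. The first identity
in \eqref{alg}, with $k=0$ and $k=1$, now gives
\[
\frac{W'}W=\frac{D_{20}}{D_{10}},\qquad
\frac ZW=\frac{D_{11}W'/W-D_{21}}{\overline{D_{10}}}.
\]
These are polynomials of degree at most one and two, respectively. So \eqref{ode} is
an equation of the form considered in Lemma \ref{weber}, and its solutions extend
smoothly to $\R$.

At a finite end of the component we would have $U=V=0$, hence $W=0$. This is impossible
because $|W|$ is a nonzero constant. So the component is all of $\R$, and this
contradicts Lemma \ref{weber}. Hence $\Omega_t^*$ is empty, that is, $V/U$ is locally
constant on $\Omega_t$ for a.e.\ $t$.

\step{Step 5. Contradiction.}
There is an interval $J$ such that $J\subset\Omega_t$ for a set of times of positive
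measure. Take $\chi_1,\chi_2\in C_c^\infty(J)$ with
$|\hat\chi_j(\eta)|\le Ce^{-c|\eta|^{2/3}}$. Such Gevrey functions are dense in
$L^2(J)$. Put
\[
G(z)=\int\chi_1U\,dx\int\chi_2V\,dx-\int\chi_2U\,dx\int\chi_1V\,dx .
\]
This function is bounded and holomorphic in the lower half-plane and continuous up to
$\R$. Each time derivative inserts a factor $\eta^2/2$ on the Fourier side, so
$|G^{(k)}(t)|\le C^{k+1}(k!)^3$ on $\R$.

By Step 4, $G$ vanishes on a closed set of positive $\mu$-measure. Let $K_0$ be the
support of the restriction of $\mu$ to that set. It has no isolated points, so all
derivatives of $G$ vanish on it. Taylor's formula, optimized in $k$, gives
\[
|G(t)|\le C\exp\bigl(-c\dist(t,K_0)^{-1/2}\bigr).
\]
By \eqref{frost}, the $r$-neighbourhood of $K_0$ has length at least $cr^{1-d}$. So the
integral of $\dist(t,K_0)^{-1/2}$ over $[-2,2]$ is at least $cr^{1/2-d}$ for all small
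$r$. Since $d>1/2$, this integral is infinite. Therefore
$\int\log|G(t)|\,(1+t^2)^{-1}dt=-\infty$, and $G\equiv0$.

As $\chi_1,\chi_2$ were arbitrary, $U(\cdot,z)$ and $V(\cdot,z)$ are linearly dependent
on $J$. For $\im z<0$ they are entire, hence dependent on $\R$. This contradiction
proves Theorem \ref{t2}.

\section{Sets of Angles Which Do Not Determine the State}

We prove Theorem \ref{t3}. Let $(\mathcal Rf)(x)=f(-x)$. For a unit vector $f$ with
tomogram $w_f$ put
\[
\mathrm{def}_\theta(f)=\int|w_f(X,\theta)-w_f(-X,\theta)|\,dX .
\]
This is continuous in $\theta$ and in $f$. It vanishes exactly when $f$ and
$\mathcal Rf$ have the same tomogram at $\theta$.

For a finite nonempty set $S$ of angles, let $\mathcal E_S$ be the set of unit vectors
with $\mathrm{def}_\theta=0$ for all $\theta\in S$. Fang and Hou
\cite[Theorems 1.1 and 4.1]{FH} proved that $\mathcal E_S$ contains a vector orthogonal
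to its reflection, and that every unit vector $f$ satisfies
\begin{equation}\label{fh}
\dist(f,\mathcal E_S)\le\sum_{\theta\in S}\sqrt{\mathrm{def}_\theta(f)/2}.
\end{equation}

Let $\theta_*$ be an accumulation point of $\Theta$. Put $S_0=\{\theta_*\}$ and choose
$f_0\in\mathcal E_{S_0}$ with $\langle f_0,\mathcal Rf_0\rangle=0$. Given $S_n$ and
$f_n\in\mathcal E_{S_n}$, form $S_{n+1}$ by adding a new point of $\Theta$ within
$2^{-n}$ of $\theta_*$. If $\Theta$ is perfect, add such a point near every point of
$S_n$.

By continuity, the new points can be taken so close to the old ones that the sum in
\eqref{fh}, for $f_n$ and $S_{n+1}$, is less than $2^{-n-3}$. So there is
$f_{n+1}\in\mathcal E_{S_{n+1}}$ with $\|f_{n+1}-f_n\|\le2^{-n-3}$.

The limit $f$ is a unit vector with $\|f-f_0\|\le1/4$, so
$|\langle f,\mathcal Rf\rangle|\le1/2$. Thus $f$ and $\mathcal Rf$ are different states.
Their tomograms coincide on the closure of $\bigcup_nS_n$. This set contains
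infinitely many points of $\Theta$, and in the second case it is a perfect subset of
$\Theta$. Theorem \ref{t3} is proved.

\end{document}
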